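\documentclass{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\defas}{\mathrel{\mathop:}=}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\QLi}{QLi}
\DeclareMathOperator{\Cor}{Cor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
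\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The depth conjecture for iterated beta integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goncharov's depth conjecture predicts exactly when a combination of multiple polylogarithms (MPL) reduces to a given depth. We prove it in every depth and all sufficiently large weights for iterated integrals in generic points in which each point fills a single block of letters. These functions arise in the expansion of iterated beta integrals. For three exponents we obtain a result in all weights and determine the exact depth. We also prove the higher Nielsen formula in weight $2k$, for all $k$, when more than $k/3$ consecutive arguments equal one.
\end{abstract}

\section{Introduction}

Multiple polylogarithms (MPL) of \emph{depth} $r$ and \emph{weight} $\abs{\vect m}=m_1+\cdots+m_r$ are the functions
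\begin{equation}
\Li_{\vect m}(\vect a)\defas\sum_{0<k_1<\cdots<k_r}\frac{a_1^{k_1}\cdots a_r^{k_r}}{k_1^{m_1}\cdots k_r^{m_r}},\qquad \vect m\in\N^r .
\end{equation}
A combination of MPL can have smaller depth than its terms. The basic example is Panzer's parity theorem \cite{Panzer}, by which $\Li_{\vect m}(\vect a)-(-1)^{\abs{\vect m}-r}\Li_{\vect m}(1/\vect a)$ has depth less than $r$. One would like to know all such reductions.

We study this question modulo products, that is, in the Lie coalgebra $\LL=\bigoplus_n\LL_n$ of formal MPL over a field $F$ of characteristic zero \cite{MR,CMRR}.\footnote{Identities in $\LL$ imply the corresponding identities between framed Hodge--Tate structures and, over number fields, between motivic MPL \cite{CMRR}.} Let $\DD_d\subset\LL$ be the span of all MPL of depth at most $d$, with arbitrary arguments in $F^\times$. The graded dual $\g$ of $\LL$ is a Lie algebra. We write $\nn$ for its part of weight at least two, $\nn^r$ for the span of the brackets of $r$ elements of $\nn$, and
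\begin{equation}
\CC_d\defas\{f\in\LL:\ \varphi(f)=0\text{ for all }\varphi\in\nn^{d+1}\}.
\end{equation}
This is the kernel of the $d$-th iterated truncated cobracket, and it contains $\DD_d$.

\begin{conjecture}[Depth conjecture {\cite[Conjecture~7.6]{Goncharov}}]\label{conj:depth}
$\CC_d=\DD_d$ for all $d\ge1$.
\end{conjecture}

In weights $n\le 2d+1$ the condition $f\in\CC_d$ is empty, and Rudenko proved the conjecture in this range \cite{Rudenko}. Beyond it, the case $(n,d)=(4,1)$ is due to Gangl \cite{Gangl}, see also \cite{GR}. The case $(6,2)$ is due to Matveiakin, Rudenko and Charlton \cite{MR,Charlton}. Charlton, Gangl and Radchenko \cite{CGR} showed that the Nielsen polylogarithms $\Li_{1,\ldots,1,s}(1,\ldots,1,a)$ of weight $n$ reduce to the predicted depth $\lfloor(n+1)/3\rfloor$.

We will treat all depths at once, for the analogues of Nielsen polylogarithms in any number of variables. Recall that $\LL_n$ is spanned by cyclically symmetric \emph{correlators} $\Cor(y_0,\ldots,y_n)$, and that iterated integrals are their differences,
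\begin{equation}\label{eq:I-Cor}
I(y_0;y_1,\ldots,y_n;y_{n+1})=\Cor(y_1,\ldots,y_{n+1})-\Cor(y_0,\ldots,y_n).
\end{equation}
Let $x_1,\ldots,x_N$ be independent variables, $F=\Q(x_1,\ldots,x_N)$, and write $\{x\}^k$ for a block of $k$ letters $x$. We set
\begin{equation}\label{eq:B}
\BB_n^N\defas\operatorname{lin}_{\Q}\Big\{\Cor\big(\{x_{i_1}\}^{k_1},\ldots,\{x_{i_L}\}^{k_L}\big):\ i_1,\ldots,i_L\text{ distinct},\ \abs{\vect k}=n+1\Big\}.
\end{equation}
The blocks may have any lengths and come in any order. Integrals of this shape arise when the iterated beta integrals of Hirose and Sato \cite{HS} are expanded in their exponents. After an affine change of coordinates, $\BB_n^{m+2}$ contains all functions
\begin{equation*}
\Li_{1,\ldots,1,s}(1,\ldots,1,a_1,\,1,\ldots,1,a_2,\,\ldots,\,1,\ldots,1,a_m)
\end{equation*}
of weight $n$. In section~\ref{sec:proof} we prove

\begin{theorem}[depth theorem]\label{thm:main}
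For all $N$ and all $d\ge1$ there is an $n_0$ such that
\begin{equation*}
\BB_n^N\cap\CC_d=\BB^N_n\cap\DD_d\qquad\text{for all }n\ge n_0 .
\end{equation*}
In other words, conjecture~\ref{conj:depth} holds for every linear combination of the functions \eqref{eq:B} once the weight is large enough. The dimension of $\BB^N_n\cap\DD_d$ is bounded independently of $n$.
\end{theorem}

The proof works with generating polynomials. For points $\vect y=(y_1,\ldots,y_L)$ and \emph{exponents} $\vect t=(t_1,\ldots,t_L)$ put
\begin{equation}\label{eq:Phi}
\Phi_n(\vect y;\vect t)\defas\sum_{\vect k\in\N^L,\ \abs{\vect k}=n+1}\Cor\big(\{y_1\}^{k_1},\ldots,\{y_L\}^{k_L}\big)\,t_1^{k_1-1}\cdots t_L^{k_L-1}.
\end{equation}
The cobracket forces an element of $\CC_d$ to be a combination of derivatives of bounded order of these polynomials, taken at the finitely many points $\vect t\in\{0,1\}^L$. Rudenko's formula turns such derivatives into weighted sums of MPL. After one use of parity, the only depth reductions left among these sums are quasi-shuffles.

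When the exponents take three values only, no condition on the weight is needed. By a \emph{three-exponent function} with $L$ blocks we mean a coefficient of \eqref{eq:Phi} after a substitution $t_i\in\{u,v,w\}$ in which all three variables occur and cyclic neighbours receive different ones.

\begin{theorem}\label{thm:three}
Let $n\ge2$ and $d\ge1$.
\begin{enumerate}
\item For arbitrary points $y_i$, a three-exponent function of weight $n$ with $m+2$ blocks has depth at most $\lfloor(n+m)/3\rfloor$. For generic points and $n\ge2m$, some coefficient attains this bound.
\item Conjecture~\ref{conj:depth} holds, in every weight, on the span of all three-exponent functions with at most $d+3$ blocks whose points are distinct elements of $\{x_1,\ldots,x_N\}$.
\end{enumerate}
\end{theorem}

The bound interpolates between that of \cite{CGR} at $m=1$ and that of \cite{Rudenko} at $n=2m$. For $m=2$ it says that $\Li_{1,\ldots,1,s}(1,\ldots,1,a,b)$, $s\geq 2$, has depth at most $\lfloor(n+2)/3\rfloor$. For example, $\Li_{1,1,1,6}(1,1,a,b)$ reduces to depth three.

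With four exponents we reach individual functions of arbitrarily many variables.

\begin{theorem}\label{thm:four}
A correlator of weight $n$ that consists of two blocks and $m\ge1$ further letters, in any positions and with any values, has depth at most $\lfloor(4n+3m)/10\rfloor$.
\end{theorem}

In weight $2k$, conjecture~\ref{conj:depth} predicts that the function $\Li_{k;1,\ldots,1}(a_1,\ldots,a_k)$ from \eqref{eq:Li-jk} below has depth less than $k$ as soon as one $a_i$ equals one. This \emph{higher Nielsen formula} is classical for $k=2$, and was proved for $k=3$ and conjectured in general in \cite{Charlton}.

\begin{corollary}\label{cor:nielsen}
For every $k\ge2$, the function $\Li_{k;1,\ldots,1}(a_1,\ldots,a_k)$ has depth less than $k$ if more than $k/3$ consecutive arguments equal one.
\end{corollary}

For instance, $\Li_{5;1,1,1,1,1}(1,1,a,b,c)$ has weight ten and reduces to depth four.

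These results do not settle conjecture~\ref{conj:depth} in general, and we have not computed the threshold $n_0$. Remark~\ref{rem:limits} explains where the method stops.

\section{Proof of the depth theorem}\label{sec:proof}

We begin with the properties of $\LL$ that we need, see \cite{MR,CMRR}. In weight one, $\LL_1=F^\times\otimes\Q$ and $\Cor(x,y)=\log(x-y)$ for $x\neq y$. A correlator vanishes if all its entries agree, and reversing it changes at most its sign. In weight $n\ge2$ it is invariant under affine maps and vanishes if all entries but one agree. With indices modulo $n+1$, the cobracket is
\begin{equation}\label{eq:cobracket}
\delta\Cor(y_0,\ldots,y_n)=\sum_{j=0}^n\sum_{i=1}^{n-1}\Cor(y_j,\ldots,y_{j+i})\wedge\Cor(y_j,y_{j+i+1},\ldots,y_{j+n}).
\end{equation}
So each term cuts the cyclic word from a letter to a gap. For $j\ge0$ and $\vect k\in\N^r$ one sets
\begin{equation}\label{eq:Li-jk}
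\Li_{j;\vect k}(\vect a)\defas(-1)^rI\big(0;\{0\}^j,z_0,\{0\}^{k_1-1},z_1,\ldots,z_{r-1},\{0\}^{k_r-1};z_r\big),
\end{equation}
where $z_i=a_1\cdots a_i$ and $z_0=1$. Then $\Li_{0;\vect k}=\Li_{\vect k}$. Shuffle and quasi-shuffle products vanish in $\LL$, and the shuffle relations give
\begin{equation}\label{eq:reg}
\Li_{j;\vect k}(\vect a)=(-1)^j\sum_{\abs{\vect m}=j+\abs{\vect k}}\Li_{\vect m}(\vect a)\prod_{i=1}^r\binom{m_i-1}{k_i-1}.
\end{equation}
In depth one we have
\begin{equation}\label{eq:classical}
\Li_m(1/a)=(-1)^{m-1}\Li_m(a),\qquad \Li_m(a)+\Li_m(-a)=2^{1-m}\Li_m(a^2)\qquad(m\ge2).
\end{equation}
Moreover $\Li_m(1)\ne0$ for odd $m\ge3$, because its real period is a non-zero multiple of $\zeta(m)$. Finally, a variable can be specialized to any point of $\mathbb P^1(F)$, and this preserves depth. To specialize a correlator, one translates and rescales its entries until they have finite limits which are not all equal, and then takes these limits.

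From now on $n\ge2$, and $\equiv$ denotes equality modulo $\Q\Li_n(1)\subset\DD_1$.

\begin{lemma}\label{lem:easy}
The space $\nn^r$ annihilates every correlator with at most $r$ non-zero entries. In particular $\DD_d\subset\CC_d$.
\end{lemma}
\begin{proof}
This is clear for $r=1$. In general, the two factors of a term of \eqref{eq:cobracket} have at most $r+1$ non-zero entries together. If $r=r'+r''$, it is therefore impossible that one factor has more than $r'$ and the other more than $r''$ of them, and we conclude by induction.
\end{proof}

It is convenient to regard correlators as a trace. For a power series $g$ in non-commuting letters $e_y$, let $\Cor_n(g)$ be the result of applying $\Cor$ to its words of length $n+1$. Put $e_\infty=0$ and $X_y=1-e_y$. Then
\begin{equation}\label{eq:Phi-trace}
\Phi_n(\vect y;\vect t)=\Cor_n\Big(\prod_{i=1}^L\frac{e_{y_i}}{1-t_ie_{y_i}}\Big).
\end{equation}
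Up to sign, Rudenko's quadrangular polylogarithm is
\begin{equation}\label{eq:QLi}
\QLi_n(y_0,\ldots,y_{2r+1})\defas\Cor_n\Big(\prod_{i=0}^r\big(X_{y_{2i}}X_{y_{2i+1}}^{-1}-1\big)\Big).
\end{equation}
It vanishes for $r=0$. Our one deep input is the quadrangulation formula \cite[Theorem~1.2]{Rudenko}, which we use in $\LL$ as in \cite{MR,Charlton}. We only need its shape.

\begin{theorem}[Rudenko]\label{thm:rudenko}
Let $y_0,\ldots,y_{2r+1}$ be independent variables and $n\ge r\ge1$. Then $\QLi_n(\vect y)$ is a sum of terms $\pm\Li_{n-r;\vect k}(\vect a)$ with $\abs{\vect k}=r$, where $(\vect k,\vect a)$ runs over a finite list that does not depend on $n$. Each $a_i$ is a product of cross-ratios
\begin{equation*}
\left(\frac{(y_{i_0}-y_{i_1})(y_{i_2}-y_{i_3})}{(y_{i_0}-y_{i_3})(y_{i_2}-y_{i_1})}\right)^{\pm1}
\end{equation*}
with indices $i_0<i_1<i_2<i_3$ of alternating parity. In every term, the product of all the arguments $a_i$ is
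\begin{equation}\label{eq:q}
q(\vect y)=\pm\prod_{i=0}^r\frac{y_{2i}-y_{2i+1}}{y_{2i+1}-y_{2i+2}},\qquad y_{2r+2}=y_0 .
\end{equation}
\end{theorem}

The first consequence is a counterpart of the translation invariance found in \cite{HS}. A closely related identity appears in \cite[section~3.1]{MR}.

\begin{lemma}\label{lem:translation}
Correlators with two blocks are $\equiv0$, and $\Phi_n(\vect y;t_1+c,\ldots,t_L+c)\equiv\Phi_n(\vect y;\vect t)$.
\end{lemma}
\begin{proof}
Take $r=n-1$ in theorem~\ref{thm:rudenko} and send the even variables to $\infty$, one after the other. Each of them occurs at most once in a word, so the words containing it specialize to zero. All cross-ratios tend to $1$. Renaming the odd variables, we find that
\begin{equation}\label{eq:doubling}
\sum_{i=1}^n\Cor(b_1,\ldots,b_i,b_i,\ldots,b_n)=c_n
\end{equation}
does not depend on $\vect b$. By specialization this holds whenever the $b_i$ are not all equal.

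For $C_{\mu,\nu}=\Cor(\{0\}^\mu,\{1\}^\nu)$ it reads $\mu C_{\mu+1,\nu}+\nu C_{\mu,\nu+1}=c_n$, where $\mu+\nu=n$. As $C_{n,1}=0$, we get $c_n=C_{n-1,2}=-\Li_n(1)$, and the first claim follows recursively. Every coefficient of $\sum_i\partial_{t_i}\Phi_n$ is a sum of the form \eqref{eq:doubling}, which gives the second claim.
\end{proof}

Now specialize the variables in \eqref{eq:QLi} one at a time to arbitrary points of $\mathbb P^1(F)$. The moving variable fills at most one block of each word. Hence specialization differs from plain substitution only by correlators with two blocks. We conclude that
\begin{equation}\label{eq:QLi-depth}
\QLi_n(\vect y)\in\DD_r\qquad\text{for all }\vect y\in\mathbb P^1(F)^{2r+2},\ n\ge r\ge1 .
\end{equation}
Consider a product
\begin{equation}\label{eq:loop}
g=X_{y_1}^{k_1}\cdots X_{y_L}^{k_L}\qquad\text{with }y_i\in F,\ k_i\in\Z\setminus\{0\},
\end{equation}
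and let $b$ be the number of sign changes in the cyclic sequence $\vect k$. Write $g$ as a product of factors $X_y^{\pm1}$. Insert $X_\infty^{\mp1}=1$ between any two cyclically adjacent factors with the same sign. After a rotation we obtain an alternating product $X_{w_0}X_{w_1}^{-1}\cdots X_{w_{2r}}X_{w_{2r+1}}^{-1}$ with
\begin{equation}\label{eq:r}
r+1=\abs{k_1}+\cdots+\abs{k_L}-b/2 .
\end{equation}
We call $\vect w$ the \emph{walk} of $g$. Let $\bar g$ be obtained from $g$ by negating all $k_i$.

\begin{lemma}[parity]\label{lem:parity}
$\Cor_n(\bar g)\equiv(-1)^{n+1}\Cor_n(g)$.
\end{lemma}
\begin{proof}
We may assume that all $k_i=\pm1$. Let $\varepsilon_i=1$ if $k_i=-1$, and $\varepsilon_i=0$ otherwise. Expand $X_y=1-e_y$ and $X_y^{-1}=1+e_y/(1-e_y)$. By \eqref{eq:Phi-trace},
\begin{equation*}
\Cor_n(g)=\sum_{S\subset\{1,\ldots,L\}}(-1)^{\#\{i\in S:\,k_i=1\}}\,\Phi_n(\vect y_S;\vect\varepsilon_S).
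\end{equation*}
For $\bar g$, the sign changes by $(-1)^{\abs S}$ and $\vect\varepsilon$ becomes $\vect 1-\vect\varepsilon$. Lemma~\ref{lem:translation} lets us replace the latter by $-\vect\varepsilon$, and $\Phi_n(\vect y_S;\cdot)$ is homogeneous of degree $n+1-\abs S$.
\end{proof}

\begin{lemma}\label{lem:jets}
Let $\vect y\in F^L$, and let $\vect\varepsilon\in\{0,1\}^L$ change its value $b$ times around the cycle. A partial derivative of order $j$ of $\Phi_n(\vect y;\vect t)$ at $\vect t=\vect\varepsilon$ is a combination of elements $\Cor_n(X_{y_1}^{k_1}\cdots X_{y_L}^{k_L})$ with $\abs{k_i}\le j+1$. For $d\ge1$, it lies in $\DD_d$ if
\begin{equation}\label{eq:order}
j<d+2-L+b/2 .
\end{equation}
\end{lemma}
\begin{proof}
We may assume $j\le n+1-L$. The Taylor coefficient of order $j_i$ of $e_y/(1-te_y)$ is $(1-X_y)^{j_i+1}$ at $t=0$ and $(X_y^{-1}-1)^{j_i+1}$ at $t=1$. This proves the first claim.

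All products that occur are subwords of the product \eqref{eq:loop} with $k_i=(-1)^{\varepsilon_i}(j_i+1)$. They arise from its walk by replacing some entries with $\infty$, and by \eqref{eq:r} this walk has $r=L+j-b/2-1\le d$. In each pair write $X_wX_{w'}^{-1}=1+(X_wX_{w'}^{-1}-1)$, expand, and apply \eqref{eq:QLi-depth}.
\end{proof}

For the rest of this section $F=\Q(x_1,\ldots,x_N)$. A \emph{polygon} $I$ is a cyclic sequence of distinct indices in $\{1,\ldots,N\}$, taken up to reversal. We attach the point $x_i$ and the exponent $t_i$ to the vertex $i$, choose an orientation, and write $\Phi_I$ for the sum of the polynomials \eqref{eq:Phi} over all weights.

Let $[a,b]$ denote the arc of $I$ from the vertex $a$ to the vertex $b$, and let $b^+$ be the successor of $b$. Then \eqref{eq:cobracket} becomes
\begin{equation}\label{eq:delta-Phi}
\delta\Phi_I=\sum_{a\ne b}t_b\,\Phi_{[a,b]}\wedge\Phi_{[b,a]}+\sum_{a\notin\{b,b^+\}}\Phi_{[a,b]}\wedge\Phi_{[b^+,a]}.
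\end{equation}
Here the cut starts at a letter of block $a$. It ends inside block $b$ in the first sum, and between the blocks $b$ and $b^+$ in the second. Every other cut produces a factor with a single block, which vanishes.

For a triangulation $T$ of $I$ and a triangle $\tau=\{a,b,c\}$ of $T$ we define, up to sign,
\begin{equation*}
\pi_T\defas\prod_{\text{diagonals }ij\text{ of }T}(t_i-t_j),\qquad \Delta_\tau\defas(t_a-t_b)(t_b-t_c)(t_c-t_a).
\end{equation*}
Let $S_I$ be the ring of translation invariant polynomials in the $t_i$, $i\in I$. The following lemma provides all the elements of $\g$ that we need to exploit the condition $f\in\CC_d$ on $\BB_n^N$.

\begin{lemma}\label{lem:test}
Let $I$ have $m+2\ge3$ vertices, let $T$ and $\tau$ be as above, $e\ge0$, and let $P\in S_I$ be homogeneous. There is a homogeneous $\varphi\in\nn^{m+e}$ with
\begin{equation*}
\varphi(\Phi_I)=\pi_T\,\Delta_\tau^e\,P
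\end{equation*}
and such that $\varphi(\Phi_{I'})=0$ for every other polygon $I'$ whose vertex set does not strictly contain that of $I$.
\end{lemma}
\begin{proof}
Say that $\varphi\in\g$ \emph{lives on} a set $J$ if $\varphi(\Phi_{I'})=0$ unless $I'$ contains $J$. By \eqref{eq:delta-Phi}, if $\varphi$ lives on $J$ and $\chi$ lives on $K$, then $[\varphi,\chi]$ lives on $J\cup K$.

Suppose in addition that $J\cap K=\{a,b\}$ and $\abs J\ge3$, and let $I'$ have the vertex set $J\cup K$. The second sum in \eqref{eq:delta-Phi} cannot contribute, as its two arcs share only one vertex. Therefore
\begin{equation}\label{eq:glue}
[\varphi,\chi](\Phi_{I'})=\pm(t_a-t_b)\,\varphi(\Phi_{I'|J})\,\chi(\Phi_{I'|K})
\end{equation}
if $a$ and $b$ divide $I'$ into two arcs with vertex sets $J$ and $K$. Otherwise the left-hand side is zero.

The valuation $v_{ab}$ along $x_a=x_b$ is an element of $\g$ of weight one that lives on $\{a,b\}$. So $\theta_{abc}=[v_{ab},v_{bc}]\in\nn$ lives on $\{a,b,c\}$, and it takes the value $\pm1$ on this triangle.

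Since $\Cor(0,0,1,1)=-\Li_3(1)\neq0$, there is a $\sigma\in\nn$ of weight three with $\sigma(\Phi_{(a,b)})=t_at_b$ for all $a\ne b$. If $\varphi$ lives on $\tau=\{a,b,c\}$, then so does $[\varphi,\sigma]$. In $\delta\Phi_\tau$, only the terms which pair the whole triangle with one of its sides contribute to this bracket. Thus
\begin{equation*}
[\varphi,\sigma](\Phi_\tau)=\pm\varphi(\Phi_\tau)\sum_{\mathrm{cyc}}t_at_b(t_a-t_b)=\pm\Delta_\tau\,\varphi(\Phi_\tau).
\end{equation*}

Start with $\theta_\tau$ and bracket it $e$ times with $\sigma$. Then attach the other $m-1$ triangles $\tau'$ of $T$ along diagonals, one at a time, by bracketing with $\theta_{\tau'}$. By \eqref{eq:glue} and induction, the result takes the value $\pm\pi_T\Delta_\tau^e$ on $\Phi_I$ and vanishes on all other polygons with the same vertices.

Finally, bracketing with $v_{ab}$ for a side $ab$ of $I$ multiplies this value by $\pm(t_a-t_b)$. It preserves both the vanishing and the ideal $\nn^{m+e}$. These differences generate $S_I$.
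\end{proof}

\begin{lemma}\label{lem:triangulate}
If the numbers $t_i$, $i\in I$, take at least three distinct values, then $\pi_T\Delta_\tau\neq0$ at $\vect t$ for some $T$ and $\tau$.
\end{lemma}
\begin{proof}
If some value occurs only once, take the fan of all diagonals at that vertex. Among the other vertices there are two neighbours with different values, and they determine $\tau$.

Otherwise, pick a vertex whose two neighbours have different values. It exists because $\vect t$ would else have period two. Cut it off by a diagonal. The remaining polygon still carries at least three values, so induction applies.
\end{proof}

We can now show that $\BB^N_n\cap\CC_d$ is small. Let $\mathcal U_n^M$ be the span of $\Li_n(1)$ and all
\begin{equation}\label{eq:U}
\Cor_n\big(X_{x_{i_1}}^{k_1}\cdots X_{x_{i_L}}^{k_L}\big),\qquad i_1,\ldots,i_L\text{ distinct},\quad\abs{k_j}\le M .
\end{equation}
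Its dimension is bounded independently of $n$. By \eqref{eq:QLi-depth} and \eqref{eq:r} it lies in $\DD_{NM}$ for large $n$.

\begin{proposition}\label{prop:finite}
For all $N$ and $d\ge1$ there is an $M$ such that $\BB^N_n\cap\CC_d\subset\mathcal U_n^M$ for all large $n$.
\end{proposition}
\begin{proof}
By lemma~\ref{lem:translation}, every $f\in\BB_n^N$ can be written as
\begin{equation*}
f\equiv\sum_I\lambda_I(\Phi_I),
\end{equation*}
where $I$ runs over the polygons with at least three vertices and $\lambda_I$ is a linear form on the part of $S_I$ of degree $n+1-\abs I$. We prove the claim for sums over polygons with at most $L$ vertices, by induction on $L$ and for all $d$ simultaneously. For $L=2$ there is nothing to show.

Let $f\in\CC_d$ and $\abs I=L$. Apply to $f$ the elements $\varphi$ of lemma~\ref{lem:test} with $e=d$. They annihilate $f$, the terms of all other polygons, and the two-block correlator $-\Li_n(1)$. Hence $\lambda_I$ vanishes on the ideal $J_I\subset S_I$ generated by all $\pi_T\Delta_\tau^d$. This ideal does not depend on $n$.

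By lemma~\ref{lem:triangulate}, every zero of $J_I$ in $\operatorname{Proj}S_I=\mathbb P^{L-2}$ has only two distinct coordinates $t_i$. So it is one of the finitely many points given by non-constant $\vect\varepsilon\in\{0,1\}^L$. By the Nullstellensatz there is an $M'$ such that, in all large degrees, $J_I$ contains every form that vanishes to order $M'$ at these points. For large $n$, the form $\lambda_I$ is therefore a combination of derivatives of order less than $M'$ at the points $\vect\varepsilon$. Lemma~\ref{lem:jets} gives $\lambda_I(\Phi_I)\in\mathcal U_n^{M'}$.

Choose one $M'$ for all $I$ with $L$ vertices and subtract their terms from $f$. The remainder involves only smaller polygons and lies in $\CC_{d'}$ with $d'=\max(d,NM')$. As $d'$ does not depend on $n$, the induction hypothesis applies.
\end{proof}

This already bounds the depth of $f$ independently of $n$. To bring it down to $d$ we pass to the weighted sums
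\begin{equation}\label{eq:weighted}
\Sigma_n(p;\vect a)\defas\sum_{\vect m\in\N^r,\ \abs{\vect m}=n}p(\vect m)\Li_{\vect m}(\vect a),\qquad p\in\Q[m_1,\ldots,m_r].
\end{equation}
By \eqref{eq:reg} these are the same as combinations of the functions $\Li_{n-\abs{\vect k};\vect k}(\vect a)$, with $\abs{\vect k}-r$ playing the role of the degree of $p$.

Let $\Lambda\subset F^\times$ be the free abelian group on the differences $x_i-x_j$, $i<j$, and fix a total order on $\Lambda$ compatible with multiplication. Call a tuple $\vect a$ of elements of $\pm\Lambda$ \emph{admissible} if $a_1\cdots a_r=\pm q$, where $q\in\Lambda$ satisfies $q>1$ and has all exponents in $\{0,\pm1\}$. The point of this definition is that for two such elements
\begin{equation}\label{eq:primitive}
q'=q^c\text{ with }c\in\Q\quad\text{implies}\quad c=1 .
\end{equation}

\begin{lemma}\label{lem:to-sums}
For every $M$ there is a finite list of pairs $(p,\vect a)$ with admissible $\vect a$ such that, for all large $n$, the space $\mathcal U_n^M$ is contained in the span of $\Li_n(1)$ and the $\Sigma_n(p;\vect a)$.
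\end{lemma}
\begin{proof}
Let $g$ be a product as in \eqref{eq:U} with all $k_j\ne0$. We use induction on $\sum_j\abs{k_j}$. If $L\le2$, then $\Cor_n(g)\equiv0$. If all $k_j$ are positive, then $g$ is a polynomial and $\Cor_n(g)=0$ for large $n$. If all are negative, lemma~\ref{lem:parity} reduces us to this case.

Otherwise let $\vect w$ be the walk of $g$. No two cyclic neighbours in $\vect w$ agree. In \eqref{eq:q} the factors containing $\infty$ cancel in pairs, and one factor $(x_{i_j}-x_{i_{j+1}})^{\pm1}$ remains for each sign change of $\vect k$. These differences are distinct because $L\ge3$. Replacing $g$ by $\bar g$ inverts them all. By lemma~\ref{lem:parity} we may thus assume that $q(\vect w)=\pm q$ with $q$ as in the definition of admissibility.

Expanding \eqref{eq:QLi} shows that $\Cor_n(g)-\QLi_n(\vect w)$ is a combination of elements $\Cor_n(g')$ for proper subwords $g'$ of $g$. These are covered by induction.

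It remains to specialize theorem~\ref{thm:rudenko} to $\vect w$, one variable at a time. Each term has the form $\pm I(0;\{0\}^{n-r},1,\vect u;q(\vect y))$, where the $r-1$ entries of $\vect u$ are zeros or signed monomials in differences. At every step $q(\vect y)$ has a finite non-zero limit. If an entry of $\vect u$ tends to $\infty$, then the two correlators in \eqref{eq:I-Cor} have the same specialization and the term drops out. Otherwise we just take the limits of the entries. We end up with a list of terms $\pm\Li_{n-r;\vect k'}(\vect a')$ in which $\vect a'$ is admissible and $(\vect k',\vect a')$ does not depend on $n$.
\end{proof}

To analyse the sums \eqref{eq:weighted} we look only at those components of the iterated cobracket in which all weights are large. Two facts make these simple.

\begin{lemma}\label{lem:symbol}
Let $\vect a\in(F^\times)^r$. Let $\varphi_1,\ldots,\varphi_r\in\nn$ have weights $m_i>r+\deg p$ with sum $n$. Write a bracket $\varphi$ of these elements as $\sum_{\rho\in\mathfrak S_r}c_\rho\,\varphi_{\rho(1)}\cdots\varphi_{\rho(r)}$ by expanding commutators. Then
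\begin{equation*}
\varphi\big(\Sigma_n(p;\vect a)\big)=\pm\sum_\rho c_\rho\,p(m_{\rho(1)},\ldots,m_{\rho(r)})\prod_{i=1}^r\varphi_{\rho(i)}\big(\Li_{m_{\rho(i)}}(a_i)\big),
\end{equation*}
with a sign that depends only on $r$.
\end{lemma}
\begin{proof}
By \eqref{eq:reg} it suffices to consider $\Li_{j;\vect k}(\vect a)$ with $\abs{\vect k}\le r+\deg p$. By lemma~\ref{lem:easy} we may replace it with
\begin{equation*}
(-1)^r\Cor\big(\{0\}^j,z_0,\{0\}^{k_1-1},z_1,\ldots,\{0\}^{k_r-1},z_r\big).
\end{equation*}
The same lemma shows that a cut can only contribute if it starts at one of the letters $z_i$. Both factors must have weight greater than $\abs{\vect k}$, so the cut must end inside the block $\{0\}^j$. The contributing part of the cobracket is therefore
\begin{equation*}
-\sum_{0<i<r}\ \sum_{j'+j''=j}\Cor\big(\{0\}^{j'},z_0,\ldots,z_i\big)\wedge\Cor\big(\{0\}^{j''},z_i,\ldots,z_r\big),
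\end{equation*}
up to the overall sign. This is deconcatenation, and both factors have the shape we started with. Iterate, and use \eqref{eq:reg} in depth one at the end.
\end{proof}

\begin{lemma}\label{lem:independent}
Let $G\subset\Lambda$ be a finite set of elements $>1$. For large $m$, the $\Li_m(\gamma)$, $\gamma\in G$, are linearly independent modulo $\Q\Li_m(1)$.
\end{lemma}
\begin{proof}
We have $\delta\Li_m(\gamma)=\pm\Li_{m-1}(\gamma)\wedge\log\gamma$. So a relation with coefficients $c_\gamma$ implies
\begin{equation*}
\sum_\gamma c_\gamma\,(\log\gamma)^{\otimes(m-2)}\otimes\big(\log\gamma\wedge\log(1-\gamma)\big)=0 .
\end{equation*}
High powers of pairwise non-proportional vectors are linearly independent. We may therefore assume that all $\gamma=h^e$ are positive powers of a single $h\in\Lambda$. Then $\sum_e c_{h^e}\,e^{m-1}\log(1-h^e)$ is a multiple of $\log h$. Since $h$ is transcendental, we can take the order at a primitive $e$-th root of unity for the largest $e$ that occurs, and see that its coefficient vanishes.
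\end{proof}

\begin{proposition}\label{prop:strict}
Fix a finite list of pairs $(p,\vect a)$ with admissible $\vect a$. For large $n$, every linear combination of $\Li_n(1)$ and the $\Sigma_n(p;\vect a)$ which lies in $\CC_d$, $d\ge1$, lies in $\DD_d$.
\end{proposition}
\begin{proof}
Enlarge the set $A$ of tuples until it is stable under permutations, under sign changes of entries, and under replacing two entries by their product. It remains finite and admissible. For a fixed large $R$, allow all polynomials of degree at most $R-r$ for the tuples of length $r$.

Let $f\in\CC_d$ be a combination in which the longest tuples have length $r>d$. It suffices to rewrite $f$ with shorter tuples within these bounds, and then to repeat the argument.

Let $V$ be the space of families $(p_{\vect a})$, indexed by the tuples of length $r$ in $A$, of polynomial functions of degree at most $R-r$ on the hyperplane $\abs{\vect m}=n$. The group $\mathfrak S_r$ acts on $V$ by permuting $\vect a$ and $\vect m$ simultaneously. For a large constant $m_0$, independent of $n$, consider the equivariant map
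\begin{equation*}
\Theta\colon V\to\LL^{\otimes r},\qquad(p_{\vect a})\mapsto\sum_{\vect a}\ \sum_{\abs{\vect m}=n,\ m_i\ge m_0}p_{\vect a}(\vect m)\,\Li_{m_1}(a_1)\otimes\cdots\otimes\Li_{m_r}(a_r).
\end{equation*}

We claim that $\Theta$ is injective for large $n$. In each slot and for each $\alpha\in\Lambda$, replace the formal arguments $[\alpha]$ and $[-\alpha]$ by the basis $[\alpha]$ and $[\alpha]+[-\alpha]$. By \eqref{eq:classical}, $\Li_m$ sends such a basis element to
\begin{equation*}
\beta^{m-1}\Li_m(\gamma),\qquad\text{where }\gamma\ge1,\quad\alpha=\gamma^\beta,\quad\beta\in\{\pm1,\pm\tfrac12\},
\end{equation*}
and we take $\beta>0$ if $\gamma=1$. The pair $(\gamma,\beta)$ determines the basis element.

Fix $\vect\gamma$, and consider only those $\vect m$ for which $m_i$ is odd whenever $\gamma_i=1$. By lemma~\ref{lem:independent}, an element of the kernel of $\Theta$ satisfies
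\begin{equation}\label{eq:exp-poly}
\sum_{\vect\beta}p_{\vect\gamma,\vect\beta}(\vect m)\,\beta_1^{m_1-1}\cdots\beta_r^{m_r-1}=0
\end{equation}
for all such $\vect m$ with $\abs{\vect m}=n$ and $m_i\ge m_0$. By admissibility some $\gamma_i\neq1$. As $n$ grows, these $\vect m$ therefore contain arbitrarily large boxes in a coset of the lattice
\begin{equation*}
\Omega=\Big\{\vect\mu\in\Z^r:\ \textstyle\sum_i\mu_i=0,\ \mu_i\text{ even if }\gamma_i=1\Big\}.
\end{equation*}
Suppose that two vectors $\vect\beta$ and $\vect\beta'$ in \eqref{eq:exp-poly} define the same character of $\Omega$. Then $\beta_i'=c\beta_i$ with a common factor $c$ in all slots with $\gamma_i\ne1$. Applying \eqref{eq:primitive} to $q=\prod_i\gamma_i^{\beta_i}$ gives $c=1$. In the remaining slots we then get $\beta_i'^2=\beta_i^2$, so $\vect\beta'=\vect\beta$.

Hence \eqref{eq:exp-poly} is an exponential polynomial with distinct characters, and both their number and the degrees are bounded. If it vanishes on a large enough box, all its coefficients vanish. This proves the claim.

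Now let $v\in V$ collect the terms of $f$ of length $r$. Since $\nn^r$ annihilates both $f$ and its shorter terms, lemma~\ref{lem:symbol} shows that $\Theta(v)$ is orthogonal to all Lie polynomials. By Ree's theorem \cite{Ree}, $\Theta(v)$ is a sum of shuffle products. It thus lies in $\sum_{0<i<r}s_i\LL^{\otimes r}$, where $s_i\in\Q[\mathfrak S_r]$ is the sum of all $(i,r-i)$-shuffles. As $\Q[\mathfrak S_r]$ is semisimple, the injection $\Theta$ has an equivariant left inverse, and therefore $v\in\sum_is_iV$.

So we can apply the quasi-shuffle relations term by term.\footnote{They hold for generic arguments, and they specialize to admissible ones by plain substitution because $a_1\cdots a_r\ne1$.} They rewrite the part of $f$ of length $r$ through MPL in which some pairs $(m_i,a_i)$, $(m_j,a_j)$ have merged to $(m_i+m_j,a_ia_j)$. Summing a polynomial over $m_i+m_j=m$ with $m_i,m_j\ge1$ gives a polynomial in $m$, vanishing at $m=1$, and raises the degree by at most one. We obtain weighted sums for shorter tuples in $A$ that respect the degree bounds.
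\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
For large $n$, proposition~\ref{prop:finite} places $\BB^N_n\cap\CC_d$ inside a space $\mathcal U_n^M$ of bounded dimension. By lemma~\ref{lem:to-sums} and proposition~\ref{prop:strict}, $\mathcal U_n^M\cap\CC_d\subset\DD_d$ for large $n$. The opposite inclusion is lemma~\ref{lem:easy}.
\end{proof}

\begin{remark}
Without \eqref{eq:primitive}, the characters in \eqref{eq:exp-poly} could coincide for $c=-1$ or $c=2$. These coincidences are the parity theorem \cite{Panzer} and the duplication formula. It matters that we use parity beforehand, in the form of lemma~\ref{lem:parity}. The terms of lower depth in the parity theorem for $\Li_{\vect m}(\vect a)$ change the product of the arguments, which would stop the recursion.
\end{remark}

\section{Three exponents}\label{sec:three}

It is useful to restate lemma~\ref{lem:jets} dually. Let $\psi$ be a linear form on $\LL_n$ that vanishes on $\DD_d$, $d\ge1$, and let $\vect y$ be any $L=m+2$ points. Then $\psi(\Phi_n(\vect y;\vect t))$ is a translation invariant form of degree $n-m-1$. At every $\vect\varepsilon\in\{0,1\}^L$ with $b$ changes, it vanishes to order at least
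\begin{equation}\label{eq:mult}
d-m+b/2 .
\end{equation}

\begin{proof}[Proof of theorem~\ref{thm:three}]
We think of the substitution $t_i\in\{u,v,w\}$ as a colouring of the polygon, with $L_c$ vertices of colour $c$. It restricts translation invariant forms to binary forms. Let $\ell_c$ be the difference of the two variables other than $c$. It vanishes at the indicator vector of the colour $c$, which has $b=2L_c$.

By \eqref{eq:mult}, the restriction of $\psi(\Phi_n)$ has at least
\begin{equation*}
\sum_c(d-m+L_c)=3d-2m+2
\end{equation*}
zeros, counted with multiplicity. This exceeds its degree when $3d+3>n+m$. So the restriction vanishes for every such $\psi$ if $d=\lfloor(n+m)/3\rfloor$, which proves the upper bound.

Now take distinct generic points and assume $e\defas d+1-m\ge0$. Choose $T$ as in lemma~\ref{lem:triangulate} for the given colouring. Then every triangle of $T$ has three different colours, and so has exactly one edge that avoids a given colour $c$. Among the sides of the polygon, $L-2L_c$ avoid $c$. Since there are $L-2$ triangles, exactly $L_c-1$ diagonals avoid $c$. Hence $\pi_T\Delta_\tau^e$ restricts to
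\begin{equation}\label{eq:H}
H\defas\pm\prod_c\ell_c^{\,d-m+L_c}.
\end{equation}
The multiples of $H$ are exactly the forms with the vanishing orders \eqref{eq:mult}. A linear form $\lambda$ that annihilates these multiples is thus a combination of derivatives that satisfy \eqref{eq:order}, and then $\lambda(\Phi_I)\in\DD_d$.

Let $f\equiv\sum_{I,\kappa}\lambda_{I,\kappa}(\Phi_I)\in\CC_d$. The sum runs over polygons $I$ with at most $d+3$ vertices and over their colourings $\kappa$, taken up to permutation of the colours. Pick a term for which $I$ is as large as possible, and apply lemma~\ref{lem:test} with the $T$ and $e$ just described. This gives elements of $\nn^{d+1}$ that annihilate the terms of all other polygons.

They also annihilate the terms of all other colourings of $I$. Indeed, $\kappa$ is the only colouring in which all triangles of $T$ have three colours, so $\pi_T$ restricts to zero for the others. It follows that $\lambda_{I,\kappa}$ vanishes on the multiples of $H$, and the chosen term lies in $\DD_d$. We subtract it and repeat. This proves part~2.

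For a single colouring, the argument shows that $\lambda(\Phi_I)\in\DD_d$ if and only if $\lambda$ annihilates the multiples of $H$. So modulo $\DD_d$, the corresponding three-exponent functions span a space of dimension
\begin{equation}\label{eq:dim}
\max(0,\,n+m-3d-2),\qquad d\ge\max(1,m-1).
\end{equation}
For $n\ge2m$ we can take $d=\lfloor(n+m)/3\rfloor-1\ge m-1$. Then \eqref{eq:dim} is positive, so the bound in part~1 is attained. In the remaining case $d=0$ we have $m=1$, and a non-zero classical polylogarithm is among the coefficients.
\end{proof}

\begin{example}
The reductions are explicit interpolation formulas. In weight nine put
\begin{equation*}
c_r=\Cor\big(\{0\}^{7-r},1,\{z\}^{r+1},z'\big),\qquad\text{so that}\qquad\Phi_9(0,1,z,z';u,0,v,0)=\sum_{r=0}^6c_r\,u^{6-r}v^r .
\end{equation*}
At the points $(u,v)=(1,0)$ and $(0,1)$, lemma~\ref{lem:jets} gives $c_0,c_1,c_5,c_6\in\DD_3$. At $(1,1)$ it gives $\sum_rp(r)c_r\in\DD_3$ for every quadratic polynomial $p$. With $p(r)=\frac12(r-3)(r-4)$ we find
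\begin{equation*}
6c_0+3c_1+c_2+c_5+3c_6\in\DD_3 ,
\end{equation*}
and hence $c_2\in\DD_3$. For $z=1/(ab)$ and $z'=1/b$ we have
\begin{equation*}
\Li_{1,1,1,6}(1,1,a,b)=c_2-\Cor\big(\{0\}^6,\{z\}^3,z'\big).
\end{equation*}
The last term has depth at most three by the case $m=1$. This is the reduction stated in the introduction.
\end{example}

\section{Four exponents}\label{sec:four}

With four colours the line becomes a plane, and B\'ezout's theorem replaces the counting of zeros.

\begin{proposition}\label{prop:four}
Let $\vect y$ be any $m+2\ge3$ points. Substitute four variables $u_1,\ldots,u_4$ for the exponents in $\Phi_n(\vect y;\vect t)$ such that cyclic neighbours receive different ones. Then all coefficients have depth at most $d=\lfloor(4n+3m)/10\rfloor$.
\end{proposition}
\begin{proof}
Let $\psi$ vanish on $\DD_d$, and let $P$ be the result of the substitution in $\psi(\Phi_n)$. By translation invariance we may set $u_4=0$. Then $P$ is a ternary form of degree $n-m-1$, which we write in the coordinates
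\begin{equation*}
\xi=u_1+u_2-u_3,\qquad\eta=u_1-u_2+u_3,\qquad\omega=-u_1+u_2+u_3 .
\end{equation*}
There are seven ways to split the colours into two groups. The three splittings into pairs give the coordinate points. The four splittings that isolate one colour give the points $(\pm1:\pm1:1)$. Consider the pencil of quartics
\begin{equation}\label{eq:quartic}
A\,\eta^2\omega^2+B\,\xi^2\omega^2+C\,\xi^2\eta^2=0,\qquad A+B+C=0 .
\end{equation}
They are singular at the first three points and pass through the other four. For $ABC\neq0$ they are irreducible, being Cremona transforms of smooth conics.

Each of the $m+2$ sides of the polygon joins two different colours. These are separated by two splittings of each kind. So the numbers $b/2$ in \eqref{eq:mult}, counted twice at the singular points, add up to $3(m+2)$. If $P\ne0$, its intersection number with a general quartic \eqref{eq:quartic} is thus at least
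\begin{equation*}
10(d-m)+3(m+2).
\end{equation*}
This exceeds $4(n-m-1)$, because $10d+10>4n+3m$. By B\'ezout's theorem $P=0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:four} and corollary~\ref{cor:nielsen}]
Give the two blocks, of lengths $k_1$ and $k_2$, the exponents $u_1$ and $u_2$. Give the other letters the exponents $u_3$ and $u_4$, alternating along each stretch between the blocks. The correlator is then the coefficient of $u_1^{k_1-1}u_2^{k_2-1}$, and proposition~\ref{prop:four} applies.

By \eqref{eq:I-Cor}, the function $\Li_{k;1,\ldots,1}(\vect a)$ is up to sign the difference of $\Cor(\{0\}^k,z_0,\ldots,z_k)$ and $\Cor(\{0\}^{k+1},z_0,\ldots,z_{k-1})$. If $E$ consecutive arguments equal one, each of these consists of two blocks and at most $k-E$ further letters. By theorem~\ref{thm:four} and lemma~\ref{lem:translation}, the depth is at most $(11k-3E)/10$. This is less than $k$ for $E>k/3$.
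\end{proof}

\begin{remark}\label{rem:limits}
The vanishing orders \eqref{eq:mult} alone cannot give the full higher Nielsen formula. For $n=6$ and $d=m=2$, the non-zero cubic
\begin{equation*}
(t_1-t_3)(t_2-t_4)(t_1-t_2+t_3-t_4)
\end{equation*}
satisfies all of them, so the reduction in \cite{Charlton} needs more information.

The restriction to \eqref{eq:B} in theorem~\ref{thm:main} enters twice. Lemma~\ref{lem:test} needs the vertices of a polygon to be distinct, and lemma~\ref{lem:to-sums} needs $q(\vect w)$ to be non-constant. If a point may fill several blocks, a function of large weight can contain an arbitrary function of small weight in its cobracket. An extension to that case would have to deal with conjecture~\ref{conj:depth} in small weights as well.
\end{remark}

\end{document}
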